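\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vphi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fB}{f_{\mathrm{Bog}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the second order upper bound\\
for the free energy of the two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
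\maketitle

\begin{abstract}
We give a short proof of the upper bound of Haberberger and Junge for the free
energy density of the dilute two-dimensional Bose gas, with the same error term
and the same range of temperatures. The Jastrow factor is replaced by an isometry
that moves close pairs of particles into an auxiliary ideal gas. Since an isometry
preserves both trace and entropy, the trial state can be built directly in the
thermodynamic box and no entropy estimate is needed.
\end{abstract}

\section{Introduction}

At low density $\rho$, the ground state energy of a repulsive Bose gas in the plane
depends on the interaction only through the scattering length $\fa$, up to second
order in
\begin{equation*}
 \delta=\frac{2}{|\log(\rho\fa^2)|+\log|\log(\rho\fa^2)|}.
\end{equation*}
The first order goes back to Schick \cite{Schick} and was proved by Lieb and
Yngvason \cite{LY}. The second order, see \cite{MC}, was proved by Fournais,
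Girardot, Junge, Morin and Olivieri \cite{FGJMO}. At temperature $T>0$ the leading
correction to the ideal gas was determined in \cite{DMS,MS}. Well below the
Berezinskii--Kosterlitz--Thouless temperature $T_c=4\pi\rho/|\log\delta|$,
Bogoliubov theory predicts the free energy density
\begin{equation*}
 \fB=2\pi\rho^2\delta\Big(1+\Big(\gamma+\frac14+\frac{\log\pi}{2}\Big)\delta\Big)
 +\frac{T}{(2\pi)^2}\int_{\R^2}
 \log\Big(1-e^{-\sqrt{p^4+8\pi\rho\delta p^2}/T}\Big)\dd p,
\end{equation*}
where $\gamma$ is Euler's constant. Haberberger and Junge \cite{HJ} proved the
corresponding upper bound. The purpose of this paper is to give a simpler proof of
their theorem.

Following \cite{FGJMO}, the proof in \cite{HJ} multiplies a quasi-free state by a
Jastrow factor \cite{Jastrow,Dyson}, which turns the interaction into a weak
potential on a circle. The multiplication changes the trace and the entropy of the
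state. The trace is controlled by working in small periodic boxes, which must then
be given Dirichlet conditions and glued together. The entropy is controlled by a
spectral truncation and a Fannes-type inequality. The weak potential is analysed
through a second scattering equation and several estimates from \cite{FGJMO}.

We keep the idea of softening the interaction, but we implement it by an isometry.
The small boxes, the normalization and the entropy estimate then disappear. We also
treat the weak potential directly, without a second scattering equation.

\subsection{Setting and Main Result}

Let $v:\R^2\to[0,\infty]$ be measurable, radial and supported in $B(0,R)$, with
scattering length $\fa>0$ (see Section~\ref{sec:scattering}). On the symmetric
functions on $\Lambda^n$, $\Lambda=[0,L]^2$, let
\begin{equation*}
 H_n=\sum_{k=1}^n-\Delta_k+\sum_{j<k}v(x_j-x_k)
\end{equation*}
be defined by its quadratic form with Dirichlet boundary conditions. Put
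$F_L(n)=-T\log\Tr e^{-H_n/T}$ and
\begin{equation*}
 f(\rho,T)=\lim_{L\to\infty,\ n/L^2\to\rho}L^{-2}F_L(n).
\end{equation*}
This limit exists and is convex in $\rho$ \cite{Ruelle,Robinson}. The case $T=0$ is
included throughout: free energies are then ground state energies, Gibbs states are
ground states, and all thermal terms are zero.

\begin{theorem}[Haberberger--Junge \cite{HJ}]\label{thm:main}
There are a universal constant $C$ and a constant $c>0$, depending only on $R/\fa$,
such that for $\rho\fa^2\le c$ and $0\le T\le cT_c$,
\begin{equation*}
 f(\rho,T)\le \fB+C\rho^2\delta\Big(\delta|\log\delta|+\frac{T}{T_c}\Big)^2 .
\end{equation*}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\bf\arabic*.]
\item Hard cores are allowed. The range of $v$ enters only through the condition
$R<e^{-\delta}\delta^2\rho^{-1/2}$.
\item No estimate from \cite{HJ} or \cite{FGJMO} is used. We rely only on textbook
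facts: the thermodynamic limit, the Gibbs variational principle, the two-body
scattering solution, Bogoliubov's diagonalization, Wick's rule, and the power series
of the Bessel function $K_0$.
\end{enumerate}
\end{remark}

\subsection{Trial state and proof idea}

Let $0\le\vphi\le1$ be a truncated scattering solution. For two particles, the map
$\psi\mapsto\vphi(x_1-x_2)\psi$ loses norm, whereas
\begin{equation*}
 \psi\mapsto\big(\vphi(x_1-x_2)\,\psi,\ \sqrt{1-\vphi(x_1-x_2)^2}\,\psi\big)
\end{equation*}
is an isometry. We interpret the second component as a state in which both
particles have left the gas and joined an auxiliary ideal gas. For many particles
we apply this rule independently to every pair. The same mechanism removes
particles near $\partial\Lambda$ and so produces the Dirichlet condition. Only a
fraction $O(\delta^4)$ of the particles is removed, and the auxiliary gas can be
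chosen so that both its energy and its pressure are negligible.

The removal rule is a randomized version of Mat\'ern's first hard-core thinning of
point processes \cite{Matern}. Isometries into a doubled Fock space are familiar
from geometric localization \cite{DG,Lewin}, where each particle is assigned
according to its own position only. To our knowledge the combination is new. A
different way of controlling a Jastrow factor in the thermodynamic limit, for ground
states in three dimensions, is developed in \cite{BBCOS}.

We now fix the notation. Constants $C$ and the symbol $O(\cdot)$ are universal,
except that $O(L)$ may depend on everything but $L$. We take $c$ so small that
$\delta$ and
\begin{equation*}
 \vep:=\delta|\log\delta|+T/T_c
\end{equation*}
are small. In particular $T\le\rho$, and errors of size $C\rho^2\delta^3$ are
acceptable. Set
\begin{equation*}
 b=\delta^2\rho^{-1/2},\qquad r=e^{-\delta}b,\qquad
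 \frac1\lambda=\log\frac b\fa-\frac\delta2 .
\end{equation*}
For small $c$ we have $r>R$. The soft potential is
\begin{equation*}
 u=4\pi\lambda\,\nu,\qquad
 \nu(x)=\frac{\mathbf 1_{\{r<|x|<b\}}}{2\pi\delta|x|^2},\qquad \int\nu=1 .
\end{equation*}
With $Y=|\log(\rho\fa^2)|^{-1}$ we have $Y\le\delta\le2Y$ and
$\rho\fa^2Y=e^{-2/\delta}$. Hence
$1/\lambda=1/\delta+\frac12\log(\delta^4Y)-\delta/2$, and
\begin{equation}\label{eq:lambda}
 \lambda=\delta-\frac{\delta^2}{2}\log(\delta^4Y)+O(\delta^3|\log\delta|^2).
\end{equation}

Let $\cF$ be the bosonic Fock space over $L^2(\Lambda)$, with number operator
$\cN$. Let $a_p$ annihilate the plane wave of momentum
$p\in\Lambda^*=\frac{2\pi}{L}\Z^2$, and write $\hat g(p)=\int g(x)e^{-ipx}\dd x$.
We use three operators on $\cF$:
\begin{itemize}
\item the physical Hamiltonian $\cH=\bigoplus_nH_n$;
\item the Hamiltonian $\cH_u$ with potential $u$ on the torus $\Lambda$;
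\item the auxiliary Hamiltonian
$\cK=\sum_{p\in\Lambda^*}(\delta^4p^2+\rho\delta^{-1})a_p^*a_p$.
\end{itemize}
For a density matrix $\Gamma$ we write $S(\Gamma)=-\Tr\Gamma\log\Gamma$, and we
denote its $k$-particle densities by
$\varrho^{(k)}=\Tr(a_{x_1}^*\cdots a_{x_k}^*a_{x_k}\cdots a_{x_1}\Gamma)$.

The proof rests on two lemmas. The first is a quasi-free computation for the soft
gas.

\begin{lemma}\label{lem:soft}
Let $\rho\le\tilde\rho\le(1+\delta^2)\rho$. For all large $L$ there is a density
matrix $\Gamma$ on $\cF$ with finite entropy, in which only finitely many momenta
are occupied, such that
\begin{equation}\label{eq:densities}
 \Tr(\cN\Gamma)=\tilde\rho L^2,\qquad \varrho^{(k)}\le C\rho^k\quad(k=1,2,3),
\end{equation}
and
\begin{equation}\label{eq:soft}
 \limsup_{L\to\infty}L^{-2}\big(\Tr(\cH_u\Gamma)-TS(\Gamma)\big)
 \le\fB+C\rho^2\delta\vep^2 .
\end{equation}
\end{lemma}

The second lemma passes from $u$ to $v$.

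\begin{lemma}\label{lem:iso}
For all large $L$ there is an isometry $V:\cF\to\cF\otimes\cF$ such that, for the
states $\Gamma$ of Lemma~\ref{lem:soft},
\begin{gather}
 \Tr\big((\cH\otimes1+1\otimes\cK)V\Gamma V^*\big)
 \le\Tr(\cH_u\Gamma)+C\rho^2\delta^3L^2+O(L),\label{eq:energy}\\
 0\le\Tr(\cN\Gamma)-\Tr\big((\cN\otimes1)V\Gamma V^*\big)
 \le C\rho\delta^4L^2+O(L).\label{eq:number}
\end{gather}
\end{lemma}

Our trial state is $V\Gamma V^*$. To use it, let
$P_L(\mu)=TL^{-2}\log\Tr e^{-(\cH-\mu\cN)/T}$ and $P(\mu)=\limsup_LP_L(\mu)$. We need
one half of the equivalence of ensembles \cite{Ruelle},
\begin{equation}\label{eq:ensembles}
 f(\rho,T)\le\sup_{\mu\in\R}\{\mu\rho-P(\mu)\}.
\end{equation}
We recall the argument. Let $\mu_0$ be the slope of a supporting line of
$f(\cdot,T)$ at $\rho$. Tiling with copies of $\Lambda$ at distance $R$ gives
\begin{equation*}
 F_L(n)\ge(L+R)^2f\big(n/(L+R)^2,T\big)\ge(L+R)^2\big(f(\rho,T)-\mu_0\rho\big)+\mu_0n .
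\end{equation*}
Summing a geometric series yields $P(\mu)\le\mu_0\rho-f(\rho,T)$ for $\mu<\mu_0$,
and $\mu\uparrow\mu_0$ gives \eqref{eq:ensembles}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\mu\in\R$. Take $\tilde\rho=\rho$ if $\mu\le0$ and
$\tilde\rho=(1+\delta^2)\rho$ if $\mu>0$. (Two states with slightly different
densities are used similarly in \cite{BOS}.) In both cases \eqref{eq:number} gives,
for large $L$,
\begin{equation*}
 \mu\Tr\big((\cN\otimes1)V\Gamma V^*\big)\ge\mu\rho L^2 .
\end{equation*}
Since $V$ is an isometry, $V\Gamma V^*$ is a density matrix with entropy
$S(\Gamma)$. Insert it in the Gibbs variational principle for
$(\cH-\mu\cN)\otimes1+1\otimes\cK$, whose partition function factorizes. By
\eqref{eq:energy},
\begin{equation*}
 -L^2P_L(\mu)-T\log\Tr e^{-\cK/T}
 \le\Tr(\cH_u\Gamma)-TS(\Gamma)-\mu\rho L^2+C\rho^2\delta^3L^2+O(L).
\end{equation*}
As $T\le\rho$, the pressure of the auxiliary gas is
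\begin{equation*}
 \lim_{L\to\infty}\frac{T}{L^2}\log\Tr e^{-\cK/T}
 =\frac{T^2}{4\pi\delta^4}\sum_{k\ge1}\frac{e^{-k\rho/(\delta T)}}{k^2}
 \le\rho^2\delta^{-4}e^{-1/\delta}\le C\rho^2\delta^3 .
\end{equation*}
With \eqref{eq:soft} we get $\mu\rho-P(\mu)\le\fB+C\rho^2\delta\vep^2$ for every
$\mu$. Now apply \eqref{eq:ensembles}.
\end{proof}

\section{Preliminaries}

\subsection{Scattering Length}\label{sec:scattering}

For $r>R$ the scattering length is characterized by
\begin{equation}\label{eq:scattering}
 \frac{2\pi}{\log(r/\fa)}=\min\Big\{\int_{B(0,r)}|\nabla\phi|^2+\tfrac12v\phi^2
 \ :\ \phi\in H^1(B(0,r)),\ \phi=1\text{ on }\partial B(0,r)\Big\}.
\end{equation}
The minimizer $\phi_r$ is radial, satisfies $0\le\phi_r\le1$, and equals
$\log(|x|/\fa)/\log(r/\fa)$ for $R\le|x|\le r$; see \cite[Appendix C]{LSSY}. Its
Euler--Lagrange equation reads $\int2\nabla\phi_r\cdot\nabla\zeta+v\phi_r\zeta=0$
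for all $\zeta\in H_0^1(B(0,r))$ with $\int v\zeta^2<\infty$.

\subsection{Jastrow Factor}

We use the truncated scattering solution of \cite{FGJMO,HJ} with its corner rounded
off. The rounding is needed to put $\sqrt{1-\vphi^2}$ in $H^1$. Noting that
$\lambda\log(r/\fa)=1-\lambda\delta/2$, define
\begin{equation*}
 \vphi(x)=\begin{cases}
 (1-\lambda\delta/2)\,\phi_r(x),&|x|\le r,\\[2pt]
 1-\dfrac{\lambda}{2\delta}\log^2\dfrac{b}{|x|},&r\le|x|\le b,\\[6pt]
 1,&|x|\ge b,
 \end{cases}
 \qquad\qquad \theta=\arccos\vphi .
\end{equation*}

\begin{lemma}\label{lem:phi}
We have $0\le\vphi\le1$ and $\int v\vphi^2<\infty$. For all
$\zeta\in H^1_{\rm loc}(\R^2)$ with $\int v\zeta^2<\infty$,
\begin{equation}\label{eq:weak}
 \int2\nabla\vphi\cdot\nabla\zeta+v\vphi\zeta=\int u\zeta .
\end{equation}
Moreover $\theta\in H^1(\R^2)$, and
\begin{equation}\label{eq:phibounds}
 \|\nabla\theta\|_2^2\le C/\delta,\qquad \|\nabla\vphi\|_1^2\le Cb^2/\delta,\qquad
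 \|1-\vphi^2\|_1\le\pi b^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are clear. On $\{|x|>R\}$ the function $\vphi$ is $C^1$ and
piecewise smooth: $x\cdot\nabla\vphi$ equals $\lambda$,
$\lambda\delta^{-1}\log(b/|x|)$ and $0$ in the three regions. Hence
$-2\Delta\vphi=u$ there. Together with the equation for $\phi_r$ and a partition of
unity, this proves \eqref{eq:weak}.

Where $\vphi<1$ we have $|\nabla\theta|^2\le|\nabla\vphi|^2/(1-\vphi)$. For
$r<|x|<b$ the right side equals $u$. For $|x|<r$ we use $1-\vphi\ge\lambda\delta/2$
and \eqref{eq:scattering}. As $\theta$ is continuous across $|x|=r$ and $|x|=b$, it
lies in $H^1$, and
\begin{equation*}
 \|\nabla\theta\|_2^2\le4\pi\lambda+\frac{2}{\lambda\delta}\,\frac{2\pi}{\log(r/\fa)}
 \le\frac C\delta .
\end{equation*}
The other two bounds follow from $|\nabla\vphi|\le|\nabla\theta|$, the
Cauchy--Schwarz inequality, and $\vphi=1$ outside $B(0,b)$.
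\end{proof}

\section{Proof of Lemma~\ref{lem:soft}}

Quasi-free trial states for weak potentials were studied in \cite{ESY,FNRS}. Here it
suffices to take the Gibbs state of Bogoliubov's quadratic Hamiltonian for $u$
itself, with the coupling $\lambda$ replaced by $\delta$. All terms beyond that
Hamiltonian are controlled by the single estimate \eqref{eq:m}.

\subsection{Trial state}

Put $B=4\pi\rho\delta$ and
\begin{equation*}
 B_p=B\hat\nu(p),\qquad A_p=p^2+B_p,\qquad D_p=\sqrt{A_p^2-B_p^2},\qquad
 D_p^0=\sqrt{p^4+2Bp^2}.
\end{equation*}
The function $\hat\nu$ is real and even, with $|\hat\nu|\le1$ and
$\hat\nu(p)\ge1-b^2p^2/2$. As $Bb^2=4\pi\delta^5$ is small, $B_p\ge-p^2/4$. For
$p\ne0$ it follows that
\begin{equation}\label{eq:ABD}
 \frac{p^2}{2}\le A_p-|B_p|\le D_p\le D_p^0,\qquad
 0\le A_p-D_p=\frac{B_p^2}{A_p+D_p}\le\min\Big\{B,\frac{B_p^2}{p^2}\Big\}.
\end{equation}
Let $\cM=\{p\in\R^2:\delta^6\rho\le p^2\le\delta^{-6}\rho\}$. In this section all
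sums run over the finite set $\cM\cap\Lambda^*$. Let $\Gamma$ be the tensor product
of
\begin{itemize}
\item the Gibbs state at temperature $T$ of
$\sum_p\big[A_pa_p^*a_p+\frac12B_p(a_p^*a_{-p}^*+a_pa_{-p})\big]$, on the modes in
$\cM$;
\item the coherent state with $a_0=\sqrt{\rho_0}\,L$, on the zero mode, where
$\rho_0$ is chosen below;
\item the vacuum on all other modes.
\end{itemize}
A Bogoliubov transformation brings the quadratic Hamiltonian to the form
$\sum_p[D_pa_p^*a_p+\frac12(D_p-A_p)]$. With $n_p=(e^{D_p/T}-1)^{-1}$ it gives
\begin{equation*}
 \kappa_p:=\Tr(a_p^*a_p\Gamma)=\frac{A_p}{D_p}\Big(n_p+\frac12\Big)-\frac12,\qquad
 \alpha_p:=\Tr(a_pa_{-p}\Gamma)=-\frac{B_p}{D_p}\Big(n_p+\frac12\Big)
\end{equation*}
and
\begin{equation}\label{eq:gibbs}
 \sum_p(A_p\kappa_p+B_p\alpha_p)-TS(\Gamma)
 =\sum_p\Big[\frac{D_p-A_p}{2}+T\log\big(1-e^{-D_p/T}\big)\Big].
\end{equation}
By $n_p\le T/D_p$ and \eqref{eq:ABD},
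\begin{equation*}
 \kappa_p+|\alpha_p|=\frac{A_p+|B_p|}{D_p}\,n_p+\frac{A_p-D_p+|B_p|}{2D_p}
 \le\frac{T}{A_p-|B_p|}+\frac{B}{D_p}\le\frac{2(T+B)}{p^2}.
\end{equation*}
Since $L^{-2}\sum_pp^{-2}\to\frac3\pi|\log\delta|$, we obtain for large $L$
\begin{equation}\label{eq:m}
 m:=L^{-2}\sum_p(\kappa_p+|\alpha_p|)\le2(T+B)|\log\delta|=8\pi\rho\vep .
\end{equation}
We choose $\rho_0=\tilde\rho-L^{-2}\sum_p\kappa_p$, which is positive because $\vep$
is small. Then $\Tr(\cN\Gamma)=\tilde\rho L^2$. The functions
$\kappa(x)=L^{-2}\sum_p\kappa_pe^{ipx}$ and $\alpha(x)=L^{-2}\sum_p\alpha_pe^{ipx}$
are real, even, and bounded by $m\le\rho$. By Wick's rule $\varrho^{(k)}$ is a
polynomial in $\rho_0$, $\kappa$ and $\alpha$, homogeneous of degree $k$. This proves
\eqref{eq:densities}. In particular,
\begin{equation}\label{eq:pair}
 \varrho^{(2)}(x,y)=\tilde\rho^2+\big[2\rho_0(\kappa+\alpha)+\kappa^2+\alpha^2\big](x-y).
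\end{equation}

\subsection{The Bogoliubov integral}

The second order constant comes from the following inequality, which has no error
term.

\begin{lemma}\label{lem:integral}
$\displaystyle\int_{\R^2}\frac{D_p-A_p}{2}\,\frac{\dd p}{(2\pi)^2}
\le\frac{B^2}{8\pi}\Big(\gamma+\frac14+\frac12\log\frac{Bb^2}{8}\Big).$
\end{lemma}

\begin{proof}
Let $G(p)=(2p^2+B)^{-1}-(p^2+B+D_p^0)^{-1}\ge0$. Using $A_p+D_p\le p^2+B+D_p^0$ and
then $\hat\nu^2\le1$,
\begin{equation}\label{eq:split}
 \frac{D_p-A_p}{2}\le-\frac{B^2\hat\nu(p)^2}{2(p^2+B+D_p^0)}
 \le\frac{B^2}{2}G(p)-\frac{B^2}{4}\,\frac{\hat\nu(p)^2}{p^2+B/2}.
\end{equation}
The substitution $p^2=B(\cosh t-1)$ gives $p^2+B+D_p^0=Be^t$, so
\begin{equation*}
 \int_{\R^2}G(p)\dd p
 =\pi\int_0^\infty\Big(\frac{\sinh t}{2\cosh t-1}-e^{-t}\sinh t\Big)\dd t=\frac\pi4 .
\end{equation*}
For the last term in \eqref{eq:split} put $z=\sqrt{B/2}$. The operator
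$(-\Delta+z^2)^{-1}$ has the positive kernel $\frac1{2\pi}K_0(z|x-y|)$. By
\cite[10.31.2]{NIST}, $K_0(t)=-(\gamma+\log\frac t2)I_0(t)+Q(t)$ with $I_0\ge1$ and
$Q\ge0$. Thus $K_0(t)\ge-\gamma-\log\frac t2$ whenever the right side is positive,
and hence for all $t>0$. The mean of $\log|x-y|$ over the circle $|y|=s$ is
$\log\max\{|x|,s\}$, which is at most $\log b$ for $|x|,s\le b$. Since $\nu$ is a
radial probability density on $B(0,b)$,
\begin{equation*}
 \int_{\R^2}\frac{\hat\nu(p)^2}{p^2+z^2}\,\frac{\dd p}{(2\pi)^2}
 =\frac1{2\pi}\iint\nu(x)\nu(y)K_0(z|x-y|)\dd x\dd y
 \ge-\frac1{2\pi}\Big(\gamma+\log\frac{zb}{2}\Big).
\end{equation*}
Integrating \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{Free energy of the soft gas}

By \eqref{eq:pair},
\begin{equation*}
 \frac{\Tr(\cH_u\Gamma)}{L^2}=2\pi\lambda\tilde\rho^2
 +L^{-2}\sum_p\big[p^2\kappa_p+4\pi\lambda\rho_0\hat\nu(p)(\kappa_p+\alpha_p)\big]
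 +\frac12\int u\,(\kappa^2+\alpha^2).
\end{equation*}
The last term is at most $2\pi\lambda m^2\le C\rho^2\delta\vep^2$. By
\eqref{eq:lambda} and \eqref{eq:m} we have
$|4\pi\lambda\rho_0-B|\le C\rho\delta\vep$, so replacing $4\pi\lambda\rho_0$ by $B$
costs at most $C\rho\delta\vep m\le C\rho^2\delta\vep^2$. Replacing $\tilde\rho$ by
$\rho$ costs $C\rho^2\delta^3$. The sum has now become the one on the left of
\eqref{eq:gibbs}. Using $D_p\le D_p^0$ and letting $L\to\infty$, we bound the left
side of \eqref{eq:soft} by
\begin{equation}\label{eq:limit}
 2\pi\lambda\rho^2+\int_{\cM}\Big[\frac{D_p-A_p}{2}+T\log\big(1-e^{-D_p^0/T}\big)\Big]
 \frac{\dd p}{(2\pi)^2}+C\rho^2\delta\vep^2 .
\end{equation}

The integral can be extended to $\R^2$ at a cost $C\rho^2\delta^3$. Indeed,
$\|\hat\nu\|_2^2\le(2\pi)^2\|\nu\|_\infty\le C\rho\delta^{-5}$, so \eqref{eq:ABD}
gives
\begin{equation*}
 \int_{\R^2\setminus\cM}(A_p-D_p)\dd p
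 \le\pi B\delta^6\rho+B^2\delta^6\rho^{-1}\|\hat\nu\|_2^2\le C\rho^2\delta^3 .
\end{equation*}
Likewise, $D_p^0\ge p^2$ and $-\log(1-e^{-t})\le C\min\{t^{-1/2},t^{-2}\}$ give
\begin{equation*}
 -T\int_{\R^2\setminus\cM}\log\big(1-e^{-D_p^0/T}\big)\dd p
 \le CT^{3/2}\delta^3\rho^{1/2}+CT^3\delta^6\rho^{-1}\le C\rho^2\delta^3 .
\end{equation*}

The thermal part of \eqref{eq:limit} is now that of $\fB$. For the rest we use
Lemma~\ref{lem:integral}, where $B^2/8\pi=2\pi\rho^2\delta^2$ and
$Bb^2/8=\pi\delta^5/2$. With \eqref{eq:lambda} it gives
\begin{equation*}
 2\pi\lambda\rho^2+\int_{\R^2}\frac{D_p-A_p}{2}\,\frac{\dd p}{(2\pi)^2}
 \le2\pi\rho^2\Big[\delta+\delta^2\Big(\gamma+\frac14+\frac12\log\frac{\pi\delta}{2Y}\Big)\Big]
 +C\rho^2\delta^3|\log\delta|^2 .
\end{equation*}
Since $\delta\le2Y$, this proves \eqref{eq:soft} and Lemma~\ref{lem:soft}. \qed

\section{Proof of Lemma~\ref{lem:iso}}

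\subsection{The isometry}

Choose a smooth $\vartheta:\Lambda\to[0,\pi/2]$ that equals $\pi/2$ near
$\partial\Lambda$ and vanishes at distance more than $b$ from $\partial\Lambda$, with
first and second derivatives bounded uniformly in $L$. Let $\chi=\cos\vartheta$.

Fix $n$ and $x\in\Lambda^n$. For $j\ne k$ let $\vphi_{jk}$, $\theta_{jk}$, $v_{jk}$
and $u_{jk}$ be the values of $\vphi$, $\theta$, $v$ and $u$ at the distance between
$x_j$ and $x_k$ on the torus. Note that $v(x_j-x_k)\le v_{jk}$. On the diagonal put
\begin{equation*}
 \vphi_{kk}=\chi(x_k),\qquad\theta_{kk}=\vartheta(x_k),\qquad v_{kk}=0,\qquad
 u_{kk}=-2\Delta\chi(x_k).
\end{equation*}
With this convention, \eqref{eq:weak} holds on the torus for
$(\vphi_{jk},v_{jk},u_{jk})$ as functions of $x_k$, for every $j$ including $j=k$.

For each $j\le k$ run an independent random test that succeeds with probability
$\vphi_{jk}^2$. A particle is \emph{kept} if all $n$ tests involving it succeed. For
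$I\subset\{1,\dots,n\}$ let $q_I(x)$ be the probability that $I$ is the set of kept
particles. Put $J_k=\prod_{j=1}^n\vphi_{jk}$.

\begin{lemma}\label{lem:q}
The functions $\sqrt{q_I}$ are periodic and in $H^1$. For every $k$:
\begin{enumerate}[label=\rm(\alph*)]
\item If $k\in I$, then $q_I=J_k^2\,q_I^{(k)}$, where $q_I^{(k)}\ge0$ does not depend
on $x_k$ and $\sum_{I\ni k}q_I^{(k)}=1$.
\item $\sum_I|\nabla_k\sqrt{q_I}|^2\le\sum_{j=1}^n|\nabla_k\theta_{jk}|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Particle $k$ is kept with probability $J_k^2$. On that event, the fate of the other
particles is decided by the tests not involving $k$. These are independent of the
event, and their probabilities do not depend on $x_k$. This proves (a).

For (b), consider the unit vector
$\omega(x)=\bigotimes_{i\le j}(\cos\theta_{ij},\sin\theta_{ij})$ in a tensor power of
$\R^2$. It is an $H^1$ function of $x$ by Lemma~\ref{lem:phi}. Its coordinates are
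indexed by the outcomes of the tests, and their squares are the probabilities of
these outcomes. Hence $\sqrt{q_I}=|\Pi_I\omega|$, where the $\Pi_I$ are coordinate
projections, independent of $x$, with $\sum_I\Pi_I=1$. So $\sqrt{q_I}\in H^1$ and
\begin{equation*}
 \sum_I|\nabla_k\sqrt{q_I}|^2\le\sum_I|\Pi_I\nabla_k\omega|^2=|\nabla_k\omega|^2
 =\sum_{j}|\nabla_k\theta_{jk}|^2 .
\end{equation*}
The last step holds because the derivative of $(\cos t,\sin t)$ is a unit vector
orthogonal to it.
\end{proof}

Identify $\cF\otimes\cF$ with the Fock space over $L^2(\Lambda)\oplus L^2(\Lambda)$.
A vector with $n$ particles in total is then a family
$(\Psi_I)_{I\subset\{1,\dots,n\}}$ in $L^2(\Lambda^n)$ that is invariant under
simultaneous permutations of variables and labels. Here $I$ lists the particles in
the first factor, and $\|\Psi\|^2=\sum_I\|\Psi_I\|^2$. For symmetric
$\psi\in L^2(\Lambda^n)$ define
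\begin{equation*}
 (V\psi)_I=\sqrt{q_I}\,\psi .
\end{equation*}
This family has the required symmetry, because the rule defining $q_I$ treats all
labels alike. As $\sum_Iq_I=1$, the map $V$ is an isometry. The component in which
all particles are kept is the usual Jastrow state
$\prod_{j\le k}\vphi_{jk}\,\psi$.

By Lemma~\ref{lem:q}(a), $\cN-V^*(\cN\otimes1)V$ is multiplication by
$\sum_k(1-J_k^2)$, and
\begin{equation}\label{eq:loss}
 0\le1-J_k^2\le\sum_{j=1}^n(1-\vphi_{jk}^2).
\end{equation}
By \eqref{eq:densities} and \eqref{eq:phibounds}, the expectation of this operator in
$\Gamma$ is at most $C\rho^2b^2L^2+O(L)$, where $O(L)$ comes from $j=k$. This is
\eqref{eq:number}.

\subsection{Softening the Hamiltonian}

Let $\psi$ be a smooth, periodic, symmetric function of $n$ particles. For $k\in I$,
the function $(V\psi)_I$ contains the factor $\chi(x_k)$, so it satisfies the
Dirichlet condition in $x_k$. We estimate the quadratic forms of $\cH\otimes1$ and
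$1\otimes\cK$ in turn.

\paragraph{Kept particles.}
Lemma~\ref{lem:q}(a) gives
$\sum_{I\ni k}|\nabla_k(\sqrt{q_I}\psi)|^2=|\nabla_k(J_k\psi)|^2$ and
$\sum_{I\ni j,k}q_I\le J_k^2$. Therefore
\begin{equation}\label{eq:kept}
 \langle V\psi,(\cH\otimes1)V\psi\rangle
 \le\sum_k\int_{\Lambda^n}|\nabla_k(J_k\psi)|^2+\frac12\sum_jv_{jk}J_k^2|\psi|^2 .
\end{equation}
Each summand is a one-body problem in $x_k$, which we treat by the integration by
parts used in \cite{FGJMO,HJ}. Fix $k$ and the other variables, and drop the index
$k$. Put $J^{(j)}=\prod_{l\ne j}\vphi_l$ and $\zeta_j=J^{(j)}J|\psi|^2$. Since
$\nabla J=\sum_jJ^{(j)}\nabla\vphi_j$,
\begin{align*}
 |\nabla(J\psi)|^2&=J^2|\nabla\psi|^2+\nabla J\cdot\nabla(J|\psi|^2)\\
 &=J^2|\nabla\psi|^2+\sum_j\nabla\vphi_j\cdot\nabla\zeta_j
 -J|\psi|^2\sum_j\nabla\vphi_j\cdot\nabla J^{(j)} .
\end{align*}
We have $\zeta_j\in H^1$ and $0\le\zeta_j\le\vphi_j|\psi|^2$, so $\zeta_j$ is
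admissible in \eqref{eq:weak}. Also $\vphi_j\zeta_j=J^2|\psi|^2$. Hence, integrating
in $x_k$,
\begin{equation}\label{eq:onebody}
 \int|\nabla(J\psi)|^2+\frac12\sum_jv_jJ^2|\psi|^2
 \le\int J^2|\nabla\psi|^2
 +\Big(\frac12\sum_j|u_j|+\sum_{j\ne l}|\nabla\vphi_j||\nabla\vphi_l|\Big)|\psi|^2 .
\end{equation}

\paragraph{Removed particles.}
We have $\sum_{I\not\ni k}q_I=1-J_k^2$. With Lemma~\ref{lem:q}(b) this gives
\begin{align}
 \langle V\psi,(1\otimes\cK)V\psi\rangle
 &=\sum_k\int_{\Lambda^n}\delta^4\sum_{I\not\ni k}|\nabla_k(\sqrt{q_I}\psi)|^2
 +\frac\rho\delta(1-J_k^2)|\psi|^2\nonumber\\
 &\le\sum_k\int_{\Lambda^n}2\delta^4(1-J_k^2)|\nabla_k\psi|^2
 +\Big(2\delta^4\sum_j|\nabla_k\theta_{jk}|^2+\frac\rho\delta(1-J_k^2)\Big)|\psi|^2 .
 \label{eq:removed}
\end{align}

\paragraph{Conclusion.}
The coefficients of $|\nabla_k\psi|^2$ in \eqref{eq:onebody} and \eqref{eq:removed}
add up to $J_k^2+2\delta^4(1-J_k^2)\le1$. Combining \eqref{eq:loss}--\eqref{eq:removed},
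we obtain
\begin{equation}\label{eq:operator}
 \langle V\psi,(\cH\otimes1+1\otimes\cK)V\psi\rangle\le\langle\psi,(\cH_u+W)\psi\rangle,
\end{equation}
where $W$ is multiplication by
\begin{equation*}
 \sum_k\Big[|\Delta\chi(x_k)|+\sum_{j\ne l}|\nabla_k\vphi_{jk}||\nabla_k\vphi_{lk}|
 +\sum_j\Big(2\delta^4|\nabla_k\theta_{jk}|^2+\frac\rho\delta(1-\vphi_{jk}^2)\Big)\Big].
\end{equation*}
In particular $V\psi$ lies in the form domain, also when $v$ has a hard core. All
operators in \eqref{eq:operator} conserve the total particle number, and the
$n$-particle components of the eigenvectors of $\Gamma$ are trigonometric
polynomials. We may therefore sum \eqref{eq:operator} over these components, and it
remains to bound $\Tr(W\Gamma)$.

The term $|\Delta\chi|$ and the terms with $j=k$ or $l=k$ vanish unless $x_k$ is
within distance $b$ of $\partial\Lambda$. By \eqref{eq:densities} they contribute
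$O(L)$. By \eqref{eq:densities}, \eqref{eq:phibounds} and $\rho b^2=\delta^4$, the
other terms contribute at most
\begin{equation*}
 CL^2\Big(\rho^3\|\nabla\vphi\|_1^2+\rho^2\delta^4\|\nabla\theta\|_2^2
 +\rho^3\delta^{-1}\|1-\vphi^2\|_1\Big)\le C\rho^2\delta^3L^2 .
\end{equation*}
This proves \eqref{eq:energy} and Lemma~\ref{lem:iso}. \qed

\end{document}
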